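\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rad}{{\mathcal R}}

\begin{document}

\title{Algebraic integrability and dual quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20, 44A12; Secondary 14D05, 33C55}

\keywords{Convex bodies, dual quermassintegrals, algebraic functions, Radon transform}

\begin{abstract}
Yaskin proved that if the $m$th dual volumes of parallel sections of a convex body in $\R^n$ are polynomials in the distance from the origin, then $m$ is even and the body is an ellipsoid. We allow arbitrary algebraic functions of the distance and find all pairs $(m,n)$ for which a smooth body must still be an ellipsoid. This extends Shan's solution of Arnold's problem. We also prove Agranovsky's conjecture that a convex body is an ellipsoid if a power of its parallel section function is a polynomial. Finally, for every even $m$ we determine exactly which Taylor coefficients have to vanish in Yaskin's theorem.
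\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body with the origin in its interior, let $\rho_K$ be its radial function, and fix an integer $1\le m\le n-1$. For $\xi\in S^{n-1}$ and $t\in I_\xi=(-\rho_K(-\xi),\rho_K(\xi))$ put
$$A_{K,m,\xi}(t)=\frac1{n-1}\int_{S^{n-1}\cap\xi^\perp}\rho_{K-t\xi}^m(\theta)\,d\theta .$$
This is the {\it $m$th dual section function} of $K$. It measures the $m$th dual volume of $K\cap\{\xi^\perp+t\xi\}$ with respect to the point $t\xi$. For $m=n-1$ it is the ordinary volume of the section.

Agranovsky \cite{A1} and Koldobsky, Merkurjev and Yaskin \cite{KMY} showed that the section volumes of a smooth convex body are polynomials in $t$ only for ellipsoids in odd dimensions. Yaskin \cite{Y} extended this to all $m$ and all convex bodies: if the functions $A_{K,m,\xi}$ are polynomials of bounded degree, then $m$ is even and $K$ is an ellipsoid. For related results see \cite{YZ} and the survey \cite{ABKVY}.

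Behind these theorems is the problem of Newton and Arnold, which asks when the volume cut off from a smooth body is an algebraic function of the cutting hyperplane. Vassiliev \cite{V} proved that this never happens in even dimensions. Shan \cite{Sh} recently proved that in odd dimensions the only smooth convex examples are ellipsoids. He obtained the same conclusion when $\partial K$ is smooth and semialgebraic and $A_{K,n-1,\xi}(t)$ is algebraic jointly in $\xi$ and $t$. Agranovsky \cite{A3} conjectured that in every dimension $K$ is an ellipsoid as soon as a power of $A_{K,n-1,\xi}$ is a polynomial in $t$. In \cite{A4} he confirmed this for smooth strictly convex bodies, assuming in addition that the boundary is algebraic or that the relation is polynomial in $\xi$ as well.

We make no such additional assumptions. A function $u$ on an interval is {\it algebraic of degree at most $N$} if $\Psi(t,u(t))\equiv0$ for a non-zero real polynomial $\Psi(t,w)$ of degree at most $N$. We say that $K$ has an {\it algebraic $m$th dual section function} if, for some $N$, every $A_{K,m,\xi}$ is algebraic of degree at most $N$ on $I_\xi$. The equation may depend on $\xi$ in any way. For bodies with $C^\infty$ boundary we prove the following.
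\begin{itemize}
\item If $m$ is even and $n$ is odd, this property characterizes ellipsoids (Theorem \ref{T:even}).
\item If $m$ is odd and $m\le n-2$, it characterizes balls centered at the origin (Theorem \ref{T:odd}).
\item In all other cases some body other than an ellipsoid has this property (Lemma \ref{L:ex}).
\end{itemize}
The first statement contains Shan's theorems, and its hypothesis is weaker than his even for $m=n-1$.

Two further results need no smoothness. Theorem \ref{T:power} proves Agranovsky's conjecture for all convex bodies, along with its analogue for dual volumes unless $m$ and $n$ are both even. Theorem \ref{T:jets} sharpens Yaskin's theorem for every even $m$ and every $n$. It lists all sets of orders $k>m$ for which the equations $A_{K,m,\xi}^{(k)}(0)=0$ characterize ellipsoids. For instance, the three orders $k,k+1,k+2$ suffice whenever $k>m$ is even.

The proof of Theorem \ref{T:even} has two new ingredients. A recursion in $m$ converts $A_{K,m,\xi}$ into the Radon transform of a distribution on $\partial K$. An auxiliary polynomial, used as in Siegel's method in transcendence theory, then shows that $\partial K$ is algebraic and later bounds its degree. The monodromy argument between these two uses is that of Shan \cite{Sh}, who builds on ideas of Vassiliev. We repeat it in the form we need.

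\section{Definitions and auxiliary facts}

All bodies contain the origin in their interiors, and {\it smooth} means $C^\infty$. We write $h_K$ for the support function, $\|\cdot\|_K$ for the Minkowski functional, $\chi_K$ for the indicator function, and $\kappa_i$ for the volume of the unit ball in $\R^i$. Put
$$\hat I_\xi=(-h_K(-\xi),h_K(\xi)),\qquad \Omega=\{(\xi,t):t\in I_\xi\},\qquad A_m(\xi,t)=A_{K,m,\xi}(t).$$
On $\Omega$ the function $A_m$ is defined for every real $m$. If $K$ is smooth, then $A_m$ is smooth there, and its derivatives are analytic in $m$.

\subsection*{Spherical harmonics}
For $m>0$, polar coordinates give
$$A_m(\xi,t)=\frac m{n-1}\int_{K\cap\{\xi^\perp+t\xi\}}(|x|^2-t^2)^{(m-n+1)/2}\,dx,$$
and we use this formula to extend $A_m$ to all $t$. Let $H_l$ be a spherical harmonic of degree $l$, and $P_l^n$ the Legendre polynomial of dimension $n$; see \cite{Gr}. Integrating against $H_l$ and a test function of $t$, and applying the Funk--Hecke theorem, we get
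\begin{multline}\label{FH}
\int_{S^{n-1}}A_m(\xi,t)H_l(\xi)\,d\xi\\
=m\kappa_{n-1}\int_{S^{n-1}}H_l(\theta)\int_0^{\rho_K(\theta)}r\,(r^2-t^2)_+^{(m-2)/2}P_l^n(t/r)\,dr\,d\theta .
\end{multline}
Let $c_{l,k}$ be the coefficient of $z^k$ in $(1-z^2)^{(m-2)/2}P_l^n(z)$. The function (\ref{FH}) is analytic near $t=0$, and for $k\ne m$ its coefficient of $t^k$ is
\begin{equation}\label{coef}
\frac{m\kappa_{n-1}}{m-k}\,c_{l,k}\int_{S^{n-1}}\rho_K^{m-k}(\theta)H_l(\theta)\,d\theta .
\end{equation}
Indeed, for $l\ge1$ the range $r<\min\rho_K$ contributes nothing, and the rest can be expanded in powers of $t/r$. For $l=0$ the inner integral is $(\rho_K^2-t^2)^{m/2}/m$. Formula (\ref{coef}) was obtained in \cite{Y} by means of fractional derivatives.

\subsection*{Algebraic functions}
We use the following standard facts.
\begin{enumerate}
\item[(a)] A smooth function on a ball that satisfies a non-trivial polynomial equation is semialgebraic, hence real analytic \cite[Proposition 8.1.8]{BCR}.
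\item[(b)] A pointwise limit of algebraic functions of degree at most $N$ is again such a function. (Normalize the equations and pass to a subsequence.)
\item[(c)] If $u$ is analytic and algebraic of degree at most $N$ on $(a,b)$, and $u(t)=O((b-t)^{N+1})$, then $u\equiv0$. (Otherwise we may assume $\Psi(t,0)\not\equiv0$, whereas $\Psi(t,0)=O(u(t))$.)
\item[(d)] An entire algebraic function of degree at most $N$ is a polynomial of degree at most $N$.
\end{enumerate}
We call $u\in C^\infty(\Omega)$ {\it algebraic in $t$} if the functions $u(\xi,\cdot)$ are algebraic of bounded degree.

\begin{lemma}\label{L:der}
If $u$ is algebraic in $t$, there is an integer $C$ with the following property. Let $j\ge1$, and let $T$ be a linear differential operator on $S^{n-1}\times\R$ of order at most $j$, whose coefficients are smooth and are polynomials in $t$ of degree at most $j$. Then every $Tu(\xi,\cdot)$ is algebraic of degree at most $Cj$.
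\end{lemma}

\begin{proof}
Let $N$ bound the degrees of the functions $u(\xi,\cdot)$, which are analytic by (a). The equations of degree at most $k$ satisfied by $u(\xi,\cdot)$ form the kernel of the Gram matrix of the functions $t^au^b$, $a+b\le k$, on a small fixed interval about $0$. This matrix is smooth in $\xi$. On a dense open set of directions its rank is locally constant for all $k\le N$. On this set we can locally choose an equation $\Psi(\xi,t,w)$ of least degree that depends smoothly on $\xi$. It is irreducible for each $\xi$.

By implicit differentiation and induction, a derivative of $u$ of order $i$ equals $P_i(\xi,t,u)/\Psi_w(\xi,t,u)^{2i}$, where $P_i$ is a polynomial in $(t,w)$ of degree at most $2Ni+1$. So for fixed $\xi$ we have $\Psi_w(t,u)^{2j}\,Tu=P(t,u)$ with $\deg P\le(2N+2)j$. Consider the resultant of $\Psi$ and $\Psi_w^{2j}z-P$ with respect to $w$. It is a non-zero polynomial in $(t,z)$, because $\Psi$ is irreducible and does not divide $\Psi_w$. It has degree at most $N(2N+2)j$ and vanishes for $z=Tu$. The remaining directions are covered by (b).
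\end{proof}

\subsection*{Distributions on the boundary}
The Radon transform $\Rad f(\xi,\cdot)$ of a compactly supported distribution $f$ is its image under $x\mapsto\langle x,\xi\rangle$. It is defined for all $\xi\ne0$, is homogeneous of degree $-1$ in $(\xi,t)$, and satisfies
\begin{equation}\label{Radon}
\Rad(\partial_if)=\xi_i\,\partial_t\Rad f,\qquad \partial_t\Rad(x_if)=-\partial_{\xi_i}\Rad f .
\end{equation}

Let $K$ be smooth, with outer normal $\nu(x)$, and let $G$ be the open set of those $x\in\partial K$ at which $\nu(x)$ is not parallel to $x$. This set is empty only if $K$ is a ball centered at the origin. We call $f$ {\it admissible of order $q$} if $f=\mathcal L\chi_K$, where $\mathcal L$ is a differential operator of order $q+1$ with real polynomial coefficients, $\mathcal L1=0$, and the principal symbol of $\mathcal L$ is non-zero at $(x,\nu(x))$ for $x\in G$. Then
\begin{equation}\label{layer}
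f=\sum_{i=0}^qa_i(x)\,\delta^{(i)}(\|x\|_K-1),
\end{equation}
where the $a_i$ are smooth and $a_q\ne0$ on $G$.

\begin{lemma}\label{L:layer}
Let $f$ be admissible of order $q$, and let $p$ be a real polynomial.

{\rm(i)} Suppose that $\partial K$ has positive curvature at $x_0$, that $\xi=\nu(x_0)$, and that $p|_{\partial K}$ vanishes to order at least $L$ at $x_0$. Then for every polynomial $g$ and all $M\ge q$, $k\ge0$,
$$\partial_t^k\Rad(gp^Mf)(\xi,h_K(\xi)-s)=O\big(s^{(M-q)L/2-q-k-1}\big),\qquad s\to0^+.$$

{\rm(ii)} Let $I\subset\hat I_\xi$ be an open interval. Suppose that for each polynomial $g$ we have $\Rad(gp^Mf)(\xi,\cdot)=0$ on $I$ for all large $M$. Then $p^{q+1}f=0$ in the slab $\{x:\langle x,\xi\rangle\in I\}$.
\end{lemma}

\begin{proof}
(i) Take $\xi=e_n$ and write $\partial K$ near $x_0$ as a graph $x_n=\varphi(y)$. There
$$gp^Mf=\sum_{i=0}^qb_i(y)\,\delta^{(i)}(x_n-\varphi(y)),$$
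and each $b_i$ is a smooth multiple of $p(y,\varphi(y))^{M-q}$. By the Morse lemma, the Radon transform of the $i$th term is $\pm\partial_s^i\big(s^{(n-3)/2}\psi_i(\sqrt s)\big)$, where $\psi_i$ is smooth and vanishes to order at least $(M-q)L$ at $0$. The estimate follows.

(ii) For $t\in I$ the hyperplane $\xi^\perp+t\xi$ is transversal to $\partial K$. Hence (\ref{layer}) restricts to a distribution $f_t$ on it, of order at most $q$, and $\Rad(gf)(\xi,t)=\langle f_t,g\rangle$. Let $\eta\in C^\infty(\R)$ vanish near $0$. Approximating $\eta(s)s^{-M}$ by polynomials in $C^q$, we get $\langle f_t,g\,\eta(p)\rangle=0$ for every polynomial $g$. Thus $\eta(p)f_t=0$, and $p$ vanishes on the support of $f_t$. By \cite[Theorem 2.3.3]{H}, $p^{q+1}f_t=0$. It remains to integrate in $t$.
\end{proof}

\subsection*{Complex sections}
The following construction is essentially the one in \cite{Sh}. Suppose that $K$ is smooth and a non-zero polynomial vanishes on $\partial K$. By (a), $\partial K$ is real analytic. Hence its Zariski closure $X\subset\C P^n$ is an irreducible hypersurface, in which every non-empty open subset of $\partial K$ is Zariski dense. Also, $\Rad(g\chi_K)(\xi,\cdot)$ is analytic on $\hat I_\xi$ for every polynomial $g$.

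Let $\pi:Y\to X$ be a projective resolution of singularities that is an isomorphism over $X_0=X_{\rm reg}\cap\C^n$, and for which the preimage $D$ of the hyperplane at infinity has simple normal crossings. Split $Y\setminus\pi^{-1}(X_0)$ into finitely many smooth irreducible locally closed pieces, each lying in one stratum of $D$ or outside $D$. By generic smoothness we may assume that $\pi$ maps each piece submersively into the smooth part of the closure of its image. These closures are proper subvarieties of $X$. By biduality, their dual varieties differ from the dual variety $X^\vee$. The latter is a hypersurface, since $\partial K$ has points of positive curvature.

Using Sard's theorem for the Gauss map as well, we find a non-empty open set $\Xi\subset S^{n-1}$ with the following properties. For $\xi\in\Xi$ the curvature of $\partial K$ is positive at both points with normals $\pm\xi$. The point $x_0$ with normal $\xi$ lies in $X_0$. The tangent hyperplane at $x_0$ is a smooth point of $X^\vee$ and lies on none of the other dual varieties.

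Fix $\xi\in\Xi$, choose coordinates with $\xi=e_n$, and put $h=h_K(\xi)$. For $t\in\C$ let $Y_t\subset Y$ be the preimage of the projective hyperplane $x_n=t$. The set $B=Y_t\cap D$ does not depend on $t$; put $U_t=Y_t\setminus B$. By biduality, the hyperplane $x_n=h$ is tangent to $X_0$ only at $x_0$, and our pencil is transversal to $X^\vee$ at this hyperplane. So for $t$ outside a finite set $\Lambda$, the variety $Y_t$ is smooth and transversal to the strata of $D$. The same holds for $Y_h$, apart from a non-degenerate double point at $x_0$.

Thus the pairs $(Y_t,B)$ form a locally trivial family over $\C\setminus\Lambda$. For $t$ slightly less than $h$, the sphere $\gamma_t=\partial K\cap\{x_n=t\}$ is the vanishing cycle at $x_0$. By Stokes' theorem,
\begin{equation}\label{period}
\Rad(g\chi_K)(\xi,t)=\int_{\gamma_t}\omega_g,\qquad \omega_g=\Big(\int_0^{x_1}g\,dx_1\Big)\,dx_2\wedge\dots\wedge dx_{n-1}.
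\end{equation}
This period continues analytically along every path in $\C\setminus\Lambda$, by transport of the class of $\gamma_t$ in $H_{n-2}(U_t)$.

\section{Main results}

We start with the cases in which ellipsoids are not the only examples.

\begin{lemma}\label{L:ex}
Let $n$ be even, and let $m$ be even or equal to $n-1$. The smooth convex body $K=\{x:|x|^4\le1+x_1\}$ has an algebraic $m$th dual section function and is not an ellipsoid.
\end{lemma}

\begin{proof}
On an ellipsoid of revolution about the $x_1$-axis, $|x|^2$ is a polynomial in $x_1$. On $\partial K$ it equals $\sqrt{1+x_1}$, so $K$ is not an ellipsoid.

By (b) we may assume that $e_1=a\xi+be$, where $b>0$ and $e\in S^{n-1}\cap\xi^\perp$. For $t\in I_\xi$ we have $t^4<1+at$. Therefore
$$z(r)=\frac{(t^2+r^2)^2-1-at}{br}$$
increases from $-\infty$ to $\infty$ on $(0,\infty)$, and $r=\rho_{K-t\xi}(\theta)$ is the solution of $z(r)=\langle\theta,e\rangle$. Define $r_\pm>0$ by $z(r_\pm)=\pm1$. These are algebraic functions of $t$ of degree at most $4$. If $n=2$, then $A_1=r_++r_-$. If $n\ge4$, then
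$$A_m(\xi,t)=\frac{|S^{n-3}|}{n-1}\int_{r_-}^{r_+}r^m\,(1-z(r)^2)^{(n-4)/2}\,z'(r)\,dr .$$
The integrand is a polynomial in $t$, $r$ and $1/r$. It is even in $r$ when $m$ is even, and contains only positive powers of $r$ when $m=n-1$. In either case it has no term in $r^{-1}$. Hence $A_m$ is a polynomial of bounded degree in $t$, $r_\pm$ and $1/r_\pm$.
\end{proof}

\begin{theorem}\label{T:odd}
Let $m$ be odd and $m\le n-2$. A smooth convex body has an algebraic $m$th dual section function if and only if it is a Euclidean ball centered at the origin.
\end{theorem}

\begin{proof}
For such a ball of radius $R$ we have $A_m=\kappa_{n-1}(R^2-t^2)^{m/2}$. If $K$ is any other smooth body, choose $\xi$ with $\rho_K(\xi)\xi\in G$. Then $\rho_K(\xi)\in\hat I_\xi$. Put $t=\rho_K(\xi)-s$ and $\alpha=m-n+1<0$.

In suitable orthonormal coordinates $(z,y)\in\R^{n-2}\times\R$ on $\xi^\perp$, the set $(K-t\xi)\cap\xi^\perp$ is given near the origin by $y\le\varphi(z,s)$. Here $\varphi$ is smooth and $\varphi=cs+O(|z|^2+s^2)$ with $c>0$. After a smooth cutoff, the part of the section away from the origin contributes a function of $s$ that is smooth at $0$. So, up to such a function, for $s>0$ we have
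$$\partial_sA_m=\int_{\R^{n-2}}\psi(z,s)\,(|z|^2+\varphi(z,s)^2)^{\alpha/2}\,dz,$$
where $\psi$ is smooth, has small support in $z$, and $\psi(0,0)>0$. The $m$th derivative of the integrand in $s$ is
$$\psi(0,0)\,\partial_s^m(|z|^2+c^2s^2)^{\alpha/2}+O\big((|z|+s)^{2-n}\big).$$
The error term integrates to $O(\log(1/s))$. For the main term, put $\lambda=\beta+n-2$ and use the identity
$$\int_{\R^{n-2}}\partial_s^m(|z|^2+s^2)^{\beta/2}\,dz=\pi^{(n-2)/2}\,\frac{\Gamma(-\lambda/2)}{\Gamma(-\beta/2)}\,\lambda(\lambda-1)\cdots(\lambda-m+1)\,s^{\lambda-m}.$$
It is elementary for $\lambda<0$ and extends analytically to $\lambda<m$. At $\beta=\alpha$ the number $\lambda=m-1$ is even. The simple pole of $\Gamma(-\lambda/2)$ then cancels the simple zero of the product, while $\Gamma(-\alpha/2)$ is finite. Thus
$$\partial_s^{m+1}A_m=c'/s+O(\log(1/s)),\qquad c'\ne0,$$
and $\partial_s^mA_m\sim c'\log s$. If $A_m(\xi,\cdot)$ were algebraic, its $m$th derivative would have a Puiseux expansion at $s=0$, a contradiction.
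\end{proof}

For even $m$ we need two more lemmas.

\begin{lemma}\label{L:red}
Let $m$ be even and $n$ odd, or let $m=n-1$. If a smooth convex body $K$ has an algebraic $m$th dual section function, then there is an admissible $f$ for which $Z=\partial_t^n\Rad f$ is algebraic in $t$ on $\Omega$.
\end{lemma}

\begin{proof}
Put $\vartheta=t\partial_t$ and $\Theta=\langle x,\nabla\rangle$. Let $\Delta$ be the spherical Laplacian, which acts on $\R^n$ as $\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2$. By rotation invariance, homogeneity and (\ref{Radon}),
\begin{equation}\label{inter}
\Rad\Delta=\Delta\Rad,\qquad \partial_t^n\Rad\Theta=(\vartheta+1)\,\partial_t^n\Rad .
\end{equation}
If $m=n-1$, then $A_m=\Rad\chi_K$, and $f=\Theta\chi_K$ works by Lemma \ref{L:der}.

For the other case put $W_m=A_m/m$. We claim that for all real $m>0$, on $\Omega$,
\begin{equation}\label{rec}
\Delta W_m=\partial_t^2W_{m+2}+m\,\partial_t(tW_m)+(m-n+1)\big(t\,\partial_tW_m+t^2A_{m-2}\big).
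\end{equation}
By analyticity in $m$ we may assume $m>4$. Let $y(t)=P_l^n(t/r)$, $w=(r^2-t^2)_+$ and $k_m=w^{(m-2)/2}y$. Then $k_{m+2}'+mtk_m=w^{m/2}y'$, and so
\begin{multline*}
(k_{m+2}'+mtk_m)'+(m-n+1)\,t\,\big(k_m'+(m-2)tk_{m-2}\big)\\
=w^{(m-2)/2}\big(wy''-(n-1)ty'\big)=-l(l+n-2)\,k_m
\end{multline*}
by Legendre's equation. In view of (\ref{FH}), this proves (\ref{rec}) in the sense of distributions on $S^{n-1}\times\R$, hence pointwise on $\Omega$.

For even $m$ put $F_m=\partial_t^{m+1}W_m$. Applying $\partial_t^{m+1}$ to (\ref{rec}) gives
\begin{multline*}
F_{m+2}=\big[\Delta-m-(2m-n+1)(\vartheta+m+1)\big]F_m\\
-(m-n+1)(m-2)(\vartheta+m)(\vartheta+m+1)F_{m-2}.
\end{multline*}
For $m=2$ the last term is absent, because $A_0$ is constant. By induction, $F_m=E_m(\Delta,\vartheta)F_2$, where $E_m$ is a polynomial of total degree $m/2-1$ in which $\Delta^{m/2-1}$ has coefficient $1$. Since $n-1$ is even and $\Delta$ commutes with $\vartheta$,
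\begin{equation}\label{cross}
E_m(\Delta,\vartheta)F_{n-1}=E_{n-1}(\Delta,\vartheta)F_m .
\end{equation}

Now take $f=\Theta E_m(\Delta,\Theta-1)\chi_K$. The operator here annihilates constants and has principal symbol $\langle x,\nu\rangle(|x|^2|\nu|^2-\langle x,\nu\rangle^2)^{m/2-1}$. Thus $f$ is admissible. By (\ref{inter}) and (\ref{cross}),
$$Z=(n-1)(\vartheta+1)E_{n-1}(\Delta,\vartheta)F_m,$$
which is algebraic in $t$ by Lemma \ref{L:der}.
\end{proof}

\begin{lemma}\label{L:alg}
Under the assumptions of Lemma \ref{L:red}, a non-zero polynomial vanishes on $\partial K$.
\end{lemma}

\begin{proof}
We may assume $G\ne\emptyset$. Take $f$ and $Z$ from Lemma \ref{L:red}, let $q$ be the order of $f$, and let $C$ be the constant of Lemma \ref{L:der} for $Z$. If $P=\sum c_\beta x^\beta$ has degree at most $k$, where $k\ge1$, then by (\ref{Radon})
\begin{equation}\label{mom}
\partial_t^{n+k}\Rad(Pf)=\sum c_\beta\,(-\partial_\xi)^\beta\,\partial_t^{k-|\beta|}Z .
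\end{equation}
By homogeneity, radial derivatives in $\xi$ can be expressed through $t\partial_t$. So Lemma \ref{L:der} applies, and (\ref{mom}) is algebraic of degree at most $Ck$ on each $I_\xi$. In particular, $\Rad(Pf)(\xi,\cdot)$ is analytic on $I_\xi$.

Let $x_0$ be a point of $K$ farthest from the origin, and $\xi_0=x_0/|x_0|$. The curvature at $x_0$ is positive, and the right endpoint of $I_{\xi_0}$ is $h_K(\xi_0)$. Polynomials of degree at most $j$ form a space of dimension $\binom{n+j}{n}$. Requiring the restriction to $\partial K$ to vanish at $x_0$ to order $L=(2C+4)j$ imposes only $O(j^{n-1})$ linear conditions. So for some $j$ there is a non-zero polynomial $p$ of degree at most $j$ that satisfies them.

Fix a polynomial $g\ne0$ and put $k=Mj+\deg g$. By Lemma \ref{L:layer}(i), the function $\Rad(gp^Mf)(\xi_0,\cdot)$ and its first $n+k$ derivatives vanish at $h_K(\xi_0)$ to order at least $(C+1)Mj-O(1)$, as $M\to\infty$. For large $M$ this exceeds $Ck+1$. By (c), the derivative of order $n+k$ is zero on $I_{\xi_0}$, and hence so is the function itself. Lemma \ref{L:layer}(ii) now shows that $f_1=p^{q+1}f$ vanishes in the slab $|\langle x,\xi_0\rangle|<\varepsilon$, where $\varepsilon=\min\rho_K$.

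Suppose that $f_1=0$ in the slab $|\langle x,\xi\rangle|<\varepsilon$, and let $|\xi'-\xi|\le\varepsilon/(2\max\rho_K)$. For every polynomial $g$, the function $\Rad(gf_1)(\xi',t)$ vanishes for $|t|<\varepsilon/2$, and by analyticity on all of $I_{\xi'}$. So $f_1=0$ in the slab $|\langle x,\xi'\rangle|<\varepsilon$. Every direction is reached in finitely many such steps. Thus $f_1=0$, and $p=0$ on $G$ by (\ref{layer}).

It remains to see that $G$ is dense in $\partial K$. Replace $p$ by a non-zero polynomial of least degree vanishing on $G$. If $\partial K\setminus\overline G$ is not empty, take one of its components. It lies on a sphere $|x|=r$ and has a boundary point $r\theta_1\in\overline G$. Both $\rho_K(\theta)-r$ and $p(\rho_K(\theta)\theta)$ vanish to infinite order at $\theta_1$. So does $p(r\theta)$, and therefore $|x|^2-r^2$ divides $p$. The set $G\cap\{|x|=r\}$ is nowhere dense in $G$, so the quotient also vanishes on $G$. This contradicts the choice of $p$.
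\end{proof}

\begin{theorem}\label{T:even}
Let $m$ be even and $n$ odd. A smooth convex body has an algebraic $m$th dual section function if and only if it is an ellipsoid.
\end{theorem}

\begin{proof}
For an ellipsoid, $A_{K,m,\xi}$ is a polynomial of degree at most $m$ by \cite[Lemma 1]{Y}. For the converse we may assume $G\ne\emptyset$. Take $f$, of order $q$, and $Z$ from Lemma \ref{L:red}, and let $N$ bound the degrees of the algebraic functions $Z(\xi,\cdot)$. By Lemma \ref{L:alg}, the construction at the end of Section 2 is available.

Fix $\xi\in\Xi$. Following \cite{Sh}, we first show that $Z(\xi,\cdot)$ is a polynomial of degree at most $N$ on $\hat I_\xi$. Write $f$ as a sum of terms $\partial^\beta(g_\beta\chi_K)$ with polynomials $g_\beta$. By (\ref{Radon}), $Z(\xi,\cdot)$ is analytic on $\hat I_\xi$, so its algebraic equation holds on this whole interval. Near $h$ it is a linear combination of derivatives of the periods (\ref{period}). Fix $t_0$ slightly less than $h$ and put $\gamma=\gamma_{t_0}$. For $\sigma\in H_{n-2}(U_{t_0})$ let $Z_\sigma$ be the germ at $t_0$ obtained by using $\sigma$ in place of $\gamma$.

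{\it Case 1: $\gamma\ne0$ in $H_{n-2}(Y_{t_0};\mathbb Q)$.} By the Picard--Lefschetz formula, the monodromy around $h$ acts on the homology of $U_{t_0}$ and of $Y_{t_0}$ by
$$\tau\sigma=\sigma\pm(\sigma\cdot\gamma)\gamma .$$
Here $\gamma\cdot\gamma=0$, since $n-2$ is odd. By Deligne's theorem \cite[Th\'eor\`eme 4.2.6]{D}, the monodromy representation on the rational homology of the fibers of a smooth projective family over a smooth connected algebraic base is semisimple. So the span $V$ of the orbit of $\gamma$ in $H_{n-2}(Y_{t_0};\mathbb Q)$ has an invariant complement $V'$. For $\sigma\in V'$ we have $\tau\sigma-\sigma\in V\cap V'$, and hence $\sigma\cdot\gamma=0$.

By Poincar\'e duality, some monodromy image $\sigma$ of $\gamma$ must then satisfy $\sigma\cdot\gamma\ne0$. Regard $\sigma$ as a class in $U_{t_0}$. All the germs
$$Z_{\tau^k\sigma}=Z_\sigma\pm k(\sigma\cdot\gamma)Z_\gamma,\qquad k\in\mathbb Z,$$
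are branches of the algebraic function $Z_\gamma$. There are only finitely many branches, so $Z_\gamma=0$.

{\it Case 2: $\gamma=0$ in $H_{n-2}(Y_{t_0};\mathbb Q)$.} Consider the exact sequence, with real coefficients,
$$H^{n-3}(B)\longrightarrow H_c^{n-2}(U_{t_0})\longrightarrow H^{n-2}(Y_{t_0}).$$
The Poincar\'e dual of $\gamma$ comes from a class on $B$. Represent that class by a closed form $b$ on a neighborhood of $B$ in $Y$. Let $\eta$ be a cutoff function supported in this neighborhood and equal to $1$ near $B$, and put $\phi=d(\eta b)$. The form $\phi$ is closed on $Y$ and vanishes near $B$. Its restrictions therefore define a single-valued, locally constant family of classes in $H_c^{n-2}(U_t)$, $t\notin\Lambda$, which is dual to $\gamma$ at $t_0$.

Consequently each period (\ref{period}) extends to the single-valued holomorphic function $\pm\int_{U_t}\omega_g\wedge\phi$ on $\C\setminus\Lambda$. For bounded $t$, the sets $Y_t\cap\operatorname{supp}\phi$ stay in a compact subset of $Y\setminus D$, where $\omega_g$ is bounded. The volume of $Y_t$ in a K\"ahler metric on $Y$ does not depend on $t$. So the periods are bounded near $\Lambda$, and thus entire. By (d), $Z(\xi,\cdot)$ is a polynomial of degree at most $N$.

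We now bound the degree $e$ of $X$. Since $\Xi$ is open, (\ref{mom}) shows that for $\xi\in\Xi$ and every polynomial $P$, the function $\Rad(Pf)(\xi,\cdot)$ is a polynomial of degree at most $\deg P+n+N$ on $\hat I_\xi$. Fix $\xi\in\Xi$, and let $x_\pm$ be the points of $\partial K$ with normals $\pm\xi$. The restrictions to $\partial K$ of polynomials of degree at most $j$ form a space of dimension
$$\binom{n+j}{n}-\binom{n+j-e}{n}\sim\frac{e\,j^{n-1}}{(n-1)!}.$$
Vanishing to order $j+1$ at both points $x_\pm$ imposes $2\binom{n-1+j}{n-1}\sim2j^{n-1}/(n-1)!$ conditions. If $e\ge3$, then for large $j$ they are satisfied by a polynomial $p$ of degree at most $j$ with $p|_{\partial K}\not\equiv0$.

For fixed $g$, the polynomial $\Rad(gp^Mf)(\xi,\cdot)$ has degree at most $Mj+O(1)$. By Lemma \ref{L:layer}(i), its zeros at the two endpoints of $\hat I_\xi$ have total multiplicity at least $M(j+1)-O(1)$. So it is zero for large $M$. By Lemma \ref{L:layer}(ii), $p$ vanishes on $G\setminus\{x_\pm\}$, and then on $\partial K$ by analyticity. This contradiction shows that $e\le2$. Thus $\partial K$ lies on a quadric, and $K$ is an ellipsoid.
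\end{proof}

Next we remove the smoothness assumption for equations that are non-singular at $t=0$.

\begin{lemma}\label{L:reg}
Let $K$ be a convex body. Suppose that $\Psi(\xi,t,A_m(\xi,t))=0$ on $\Omega$, where $\Psi$ is a polynomial in $(t,w)$ with coefficients continuous in $\xi$, and that $\Psi_w(\xi,0,A_m(\xi,0))\ne0$ for all $\xi$. Then $K$ is smooth.
\end{lemma}

\begin{proof}
By the implicit function theorem and compactness, the functions $A_m(\xi,\cdot)$ extend holomorphically to a common disk about $0$ and are uniformly bounded there. So each $\partial_t^kA_m(\cdot,0)$ belongs to $L^2(S^{n-1})$.

For fixed $i$ and large $l\equiv i\pmod2$, the number $|(P_l^n)^{(i)}(0)|$ is comparable to $l^{i-(n-2)/2}$; this follows from \cite[Lemmas 3.3.8 and 3.3.9]{Gr}. Hence $|c_{l,k}|$ is comparable to $l^{k-(n-2)/2}$ for large $l\equiv k\pmod2$. By (\ref{coef}), for $k>m$ the function
$$\rho_K^{m-k}(\theta)+(-1)^k\rho_K^{m-k}(-\theta)$$
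lies in the Sobolev space of order $k-(n-2)/2$. For even $k>m$ the map
$$(a,b)\mapsto(a^{m-k}+b^{m-k},\,a^{m-k-1}-b^{m-k-1})$$
is a local diffeomorphism on the positive quadrant. Since $\rho_K$ is continuous and $k$ is arbitrarily large, the Sobolev embedding theorem gives $\rho_K\in C^\infty$.
\end{proof}

\begin{theorem}\label{T:power}
Suppose that $m$ and $n$ are not both even. Let $K$ be any convex body and $r$ a positive integer. If the functions $A_{K,m,\xi}^r$ are polynomials of bounded degree on $I_\xi$, then $K$ is an ellipsoid.
\end{theorem}

\begin{proof}
Write $A_m^r=P(\xi,t)$. The coefficients of $P$ are continuous, by interpolation, and $A_m(\xi,0)>0$. So $K$ is smooth by Lemma \ref{L:reg}. In view of Theorems \ref{T:odd} and \ref{T:even}, we may assume that $m=n-1$. By Lemma \ref{L:alg}, $\partial K$ is algebraic, and so $A_m^r=P$ on $\hat I_\xi$. From here we follow the strategy of \cite{A4}, which is to prove that $\deg_tP\le r(n-1)$.

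Fix $\xi\in\Xi$ and use the notation of Section 2. Near a point of $B$, the functions $1/x_k$ and $v=x_n/x_k$ are holomorphic for some $k<n$. By transversality, there are local coordinates $(u_1,\dots,u_{n-2},v)$ centered at this point in which $1/x_k=\prod u_i^{a_i}$, with $a_1>0$. The vector field $u_1\partial_{u_1}+a_1v\partial_v$ annihilates $x_n$, so it is tangent to every $U_t$. Applied to $\log(1+|x|^2)$, it gives $-a_1+o(1)$.

Hence $B$ has a neighborhood that contains no critical point of $|x|^2$ on any $U_t$. If $C$ is large and $t\ge1$, this neighborhood contains all points of $U_t$ with $|x|\ge Ct$. So for large real $t$, the manifold $U_t$ deformation retracts onto $U_t'=U_t\cap\{|x|\le Ct\}$.

Continue the period (\ref{period}), with $g=1$, to large real $t$. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, the family $U_t'$ is semialgebraically trivial on a ray $t\ge t_1$. The continued class is therefore represented by a semialgebraic family of cycles in $U_t'$ with fixed multiplicities. Their volumes in the compact manifold $Y$ are bounded, by the Cauchy--Crofton formula. On $U_t$, the form $t^{1-n}\omega_1$ is obtained from $\omega_1$ by substituting $x_i/x_n$ for $x_i$. These ratios are holomorphic near the closure of $\bigcup_{t\ge t_1} U_t'$ in $Y$. So the period is $O(t^{n-1})$, and $\deg_tP\le r(n-1)$.

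Since the curvature is positive at the points with normals $\pm\xi$, the polynomial $P$ has zeros of order $r(n-1)/2$ at both endpoints of $\hat I_\xi$. Thus
$$A_{n-1}(\xi,t)=c(\xi)\big[(h_K(\xi)-t)(t+h_K(-\xi))\big]^{(n-1)/2}.$$
For $x$ uniformly distributed in $K$, the mean of $\langle x,\xi\rangle$ is then $(h_K(\xi)-h_K(-\xi))/2$. Its variance is a fixed multiple of $(h_K(\xi)+h_K(-\xi))^2$. The mean is linear in $\xi$ and the variance is a positive definite quadratic form, so $h_K$ agrees on $\Xi$ with the support function of an ellipsoid. By analyticity of $\partial K$, the body $K$ is this ellipsoid.
\end{proof}

Our last result holds in every dimension. We say that the $k$th derivative of the dual section function {\it vanishes at zero} if the coefficient of $t^k$ in (\ref{FH}) is zero for every spherical harmonic. For smooth $K$ this means that $A_{K,m,\xi}^{(k)}(0)=0$ for all $\xi$. The hypothesis of \cite{Y} implies this for all large $k$. For smooth origin-symmetric bodies, odd $n$ and $m=n-1$, two consecutive even orders greater than $n$ were known to suffice; see \cite{KMY} and \cite[Section 3]{ABKVY}.

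\begin{theorem}\label{T:jets}
Let $m$ be even and let $J$ be a set of positive integers. The following are equivalent.

{\rm(i)} Ellipsoids are the only convex bodies for which the derivatives of $A_{K,m,\xi}$ of all orders $m+j$, $j\in J$, vanish at zero.

{\rm(ii)} The set $J$ contains an odd number, its even elements have greatest common divisor $2$, and either $J=\{1,2\}$ or $J$ has at least three elements.
\end{theorem}

\begin{proof}
Put $u=\|x\|_K$, $v=-\|-x\|_K$ and $p_j=u^j+v^j$. As observed in \cite{Y}, $c_{l,k}\ne0$ exactly when $l\equiv k\pmod2$ and $l\ge k-m+2$. Indeed, the non-zero coefficients of $P_l^n$ and of $(1-z^2)^{(m-2)/2}$ alternate in sign, so there is no cancellation in the product. By (\ref{coef}), the derivative of order $m+j$ vanishes at zero if and only if $p_j$ is a polynomial in $x$.

Moreover, $K$ is an ellipsoid if and only if $u+v$ and $uv$ are polynomials. In one direction, $\partial K$ lies on the quadric $1-(u+v)+uv=0$. In the other, $u$ and $v$ are the two roots $\lambda$ of the quadratic equation expressing that $x/\lambda\in\partial K$.

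Assume (ii). If $u\equiv-v$, then $u^j$ is a polynomial for every even $j\in J$. So $u^2$ is a rational function with a polynomial power, hence a polynomial, and $K$ is an ellipsoid. Otherwise $u/v$ is not constant, because it is negative and the substitution $x\mapsto-x$ inverts it. Then the image of $(u,v)$ has interior points in $\R^2$.

Dvornicich and Zannier \cite{DZ} proved that, for distinct positive integers $a,b,c$ with greatest common divisor $1$, the power sums $p_a,p_b,p_c$ generate the field of symmetric rational functions of two variables over $\mathbb Q$. The $p_j$, $j\in J$, also generate this field. This is clear for $J=\{1,2\}$. In general, three elements with greatest common divisor $g$ yield all symmetric functions of $u^g,v^g$. If $g$ does not divide some $j\in J$, the triple $g,2g,j$ lowers $g$. It follows that $u+v$ and $uv$ are rational functions of $x$. The denominators are not identically zero, since the image of $(u,v)$ has interior points.

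Next take an odd $j\in J$ and an even $k\in J$. The forms $p_j$ and $p_k$ have no common zero in $\C^2\setminus\{0\}$, so $u$ and $v$ are integral over $\R[p_j,p_k]$. As $\R[x_1,\dots,x_n]$ is integrally closed, $u+v$ and $uv$ are polynomials. This proves (i).

Now suppose that (ii) fails. There are three possibilities.

If $J$ has no odd element, let $\|x\|_K^2=|x|^2+\varepsilon x_1|x|$ with small $\varepsilon>0$. Then $u^2+v^2=2|x|^2$ and $u^2v^2=|x|^2(|x|^2-\varepsilon^2x_1^2)$. So $p_j$ is a polynomial for all even $j$, but $uv$ is not.

If all even elements of $J$ are multiples of an even number $g\ge4$, take the unit ball of $\ell_g^n$. This includes the case when $J$ has no even element.

Finally, let $J=\{2,j\}$ with $j\ge3$ odd. For small $\varepsilon>0$, the implicit function theorem gives a unique solution of
$$u^2+v^2=2|x|^2,\qquad u^j+v^j=\varepsilon x_1^j$$
close to $(|x|,-|x|)$. By uniqueness, it is positively homogeneous and $v(x)=-u(-x)$. On the sphere $u$ is $C^2$-close to $1$, so it is the Minkowski functional of a convex body. The function $u+v$ is $x_1^j$ times a positive smooth function on $\R^n\setminus\{0\}$, and is therefore not linear.
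\end{proof}

\section{Final remarks}

The last step in the proof of Theorem \ref{T:even} uses both endpoints of $\hat I_\xi$, and one endpoint would not be enough. Consider the quartic
$$x_n=(x_1-x_2^2)^2+x_2^2+\dots+x_{n-1}^2,$$
which has positive curvature near the origin. The volume-preserving substitution $x_1\mapsto x_1+x_2^2$ turns the projection of its section by the hyperplane $x_n=t+\sum_{i<n}a_ix_i$ into an ellipsoid. For small $a$, this ellipsoid has volume
$$\kappa_{n-1}(1-a_1)^{-1/2}(t-t_0(a))^{(n-1)/2},$$
where $t_0(a)$ corresponds to the tangent hyperplane. For odd $n$ this is a polynomial in $t$. So a piece of a hypersurface can be locally polynomially integrable without lying on a quadric; compare the conjecture in \cite{A2}.

For $m=n-1$, smoothness cannot be omitted from Theorem \ref{T:even}, since polytopes have piecewise polynomial section functions. We do not know whether it can be omitted from Theorems \ref{T:odd} and \ref{T:even} when $m\le n-2$. Our methods also leave open the question of \cite{Y} on intrinsic volumes of sections, and the following one.

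Question. Does Theorem \ref{T:power} remain true when $m$ and $n$ are both even?

\end{document}
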